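\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Proving That a Feedback-Based Quantum Algorithm Reaches the Ground and Excited States of the ANNNI Model on Rings of Prime Length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the feedback-based quantum algorithm (FQA) prepares ground and excited states of the Anisotropic Next-Nearest-Neighbor Ising (ANNNI) ring. The result covers every prime length $L\ge13$, every symmetry sector, and all couplings outside an algebraic curve. At a finite time step, the unmodified algorithm converges exponentially to the lowest state of the sector from almost every initial state. It does so from every initial state, with probability one, if finitely many parameters carry arbitrarily weak noise. Changing the measured observable selects any other eigenstate, with no knowledge of the states below it. The main step is to show that analytic continuation in the couplings permutes the levels of a sector doubly transitively. As a result, all energy gaps are distinct and the uniform driver couples every pair of levels. We also show that convergence fails on the Ising line, and that random initial states require a depth exponential in $L$.
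\end{abstract}

\maketitle

\section{Introduction}

Preparing eigenstates of interacting Hamiltonians is a basic task of quantum simulation. Feedback-based quantum algorithms approach it without a classical optimizer, since each circuit parameter is read from a measurement on the preceding layer. They were introduced for combinatorial problems \cite{magann} and then adapted to many-body ground states \cite{larsen}. Pexe, Rattighieri, Malvezzi, and Fanchini \cite{pexe} applied FQA to the ANNNI ring. They observed that the circuit preserves symmetry sectors, stated that it reaches the lowest level of the sector in which it starts, and used the resulting states to study the phase diagram. Their evidence consists of simulations with up to 12 sites. Confinement to a sector does not by itself imply convergence, and it gives no access to the higher levels of that sector.

The available convergence theory is conditional. In continuous time, Lyapunov control converges from almost every state if all energy gaps are distinct and the driver couples every pair of eigenstates \cite{grivopoulos,wang}. Discrete-time formulations also rest on assumptions about the Hamiltonians \cite{discrete}. These hypotheses are usually regarded as too strong for systems of interest, and the distance between theory and simulation is posed as an open problem in Refs.~\cite{larsen,pexe}. Much of the subsequent work modifies the algorithm. Counterdiabatic fields \cite{malla} and time rescaling \cite{rescaling} reduce the depth in simulations. Imaginary-time layers \cite{ite,cite} remove stagnation at the price of nonunitary operations. Deflation \cite{fqae} reaches higher levels, but it needs the lower eigenstates, and its guarantee assumes the same two hypotheses.

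In this work, we prove that both hypotheses hold inside every symmetry sector of the ANNNI ring, for all prime $L\ge13$ and generic couplings. We then prove convergence for the layered algorithm itself, including the delay of one layer between measurement and control. Combined with the folded-spectrum cost of Refs.~\cite{zunger,tazi}, this gives access to all $2^L$ eigenstates, whereas symmetry alone selects $2(L+1)$ of them. We are not aware of an earlier convergence proof for the standard FQA on an infinite family of interacting chains with exponentially large sectors.

The model has only two parameters, so the usual argument that a generic Hamiltonian has no resonances does not apply. We treat the levels as branches of one analytic function, a viewpoint that goes back to Bender and Wu \cite{bender}, and study how they are permuted near the free-fermion line \cite{lsm}. Free fermions at prime length were used by Keating, Linden, and Wells \cite{keating} to obtain nondegenerate spectra for generic translation-invariant chains. Galois groups of short Heisenberg chains are studied in Ref.~\cite{bellwood}.

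Section~\ref{model} defines the model and its sectors, and Section~\ref{fqa} specifies the algorithm. Section~\ref{results} states the results, and Section~\ref{concl} discusses what remains open. The proofs are given in Appendices~\ref{ap:labels}--\ref{ap:conv}.

\section{ANNNI Model}\label{model}

\subsection{Hamiltonian}

On a periodic chain of $L$ sites, the problem and driver Hamiltonians are
\begin{equation}
H_p=-\sum_{j=1}^L\left(\sigma^z_j\sigma^z_{j+1}-\kappa\,\sigma^z_j\sigma^z_{j+2}+g\,\sigma^x_j\right),\qquad H_d=\sum_{j=1}^L\sigma^x_j ,
\end{equation}
where $\kappa\ge0$ is the frustration and $g$ is the transverse field. We write $H_p=H_0+\kappa V$, with $V=\sum_j\sigma^z_j\sigma^z_{j+2}$. Throughout, $L\ge13$ is prime, $m=(L-1)/2$, and $\zeta=e^{2\pi i/L}$.

\subsection{Symmetry Sectors}

Both Hamiltonians commute with the spin inversion $I=\prod_j\sigma^x_j$, the translation $T$, and the reflection $R$. A \emph{sector} is a joint eigenspace of $I$ and $T$ with $T\neq1$, or a joint eigenspace of $I$, $T$, and $R$ with $T=1$. There are $2(L+1)$ sectors, and the dimension $d$ of each is of order $2^L/L$. We fix one of them and denote the eigenvalues and eigenstates of $H_p$ in it by $E_a$ and $\ket a$.

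\section{FQA: Feedback Quantum Algorithm}\label{fqa}

Let the cost operator $Q$ be a real function of $H_p$, as allowed in Lyapunov control \cite{grivopoulos,fqae}, and let $A=i[H_d,Q]$. The algorithm generates the states
\begin{equation}\label{eq:fqa}
\ket{\Psi_{k+1}}=e^{-i\beta_{k+1}H_d\Delta t}e^{-iH_p\Delta t}\ket{\Psi_k},\qquad \beta_{k+1}=-A_k,\qquad A_k=\bra{\Psi_k}A\ket{\Psi_k}.
\end{equation}
The choice $Q=H_p$ is the algorithm of Ref.~\cite{pexe}. We take the two exponentials and the expectation values to be exact, and we require
\begin{equation}\label{eq:step}
\|H_p\|\,\Delta t\le\tfrac1{16},\qquad \|H_d\|\,\|A\|\,\Delta t\le\tfrac18,\qquad \Delta t>0 .
\end{equation}

For $Q=H_p$, these conditions follow from the customary bound $\Delta t\le1/(4\|H_p\|\|H_d\|^2)$ of Refs.~\cite{larsen,pexe}. Indeed, $\|H_d\|=L$ and $\|A\|\le4L(1+\kappa)$, while the energy of the alternating spin configuration gives $\|H_p\|\ge(L-4)(1+\kappa)$. The two products in Eq.~\eqref{eq:step} are then at most $1/(4L^2)$ and $1/(L-4)$.

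\section{Results}\label{results}

We first state the spectral property of the model and the convergence theorem that follows from it. We then turn to critical properties and to two limitations of the algorithm.

\subsection{Energy Gaps and Driver Matrix Elements}

\begin{theorem}\label{th:spec}
For every prime $L\ge13$ there is a nonzero real polynomial $F_L(\kappa,g)$ such that, whenever $F_L(\kappa,g)\ne0$, the following statements hold in every sector.

(i) The $d(d-1)$ differences $E_a-E_b$ with $a\ne b$ are nonzero and pairwise distinct.

(ii) $\bra aH_d\ket b\ne0$ for all $a\ne b$.
\end{theorem}

The proof continues the levels around closed loops of complex couplings. Appendix~\ref{ap:labels} labels them by fermionic occupations at small $\kappa$. Appendix~\ref{ap:res} finds values of $g$ at which only one four-fermion process, together with its inverse and mirror images, conserves energy. Appendix~\ref{ap:mono} shows that loops around the resulting branch points can carry any ordered pair of levels to any other. An identity satisfied by one pair would therefore be satisfied by all pairs, which is impossible. The calculation takes place at small $\kappa$, but its conclusion is algebraic and holds across the whole phase diagram.

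\subsection{Calculating Ground and Excited States Using FQA}

\begin{theorem}\label{th:conv}
Let $L\ge13$ be prime, let $F_L(\kappa,g)\neq0$, and assume Eq.~\eqref{eq:step}. Fix a sector in which $Q$ has distinct eigenvalues, and let $\ket{a_*}$ minimize $Q$ in that sector.

(i) From every initial state in the sector, $\ket{\Psi_k}$ converges up to a phase to an eigenstate of $H_p$.

(ii) From every initial state outside a set of Haar measure zero, the limit is $\ket{a_*}$, and
\begin{equation}\label{eq:rate}
1-|\braket{a_*|\Psi_k}|^2\le Ce^{-ck},
\end{equation}
where $c>0$ does not depend on the initial state.

(iii) Suppose that random numbers with a joint probability density are added to $\beta_1,\dots,\beta_{d^2}$ as the circuit is built. Then the conclusion of (ii) holds with probability one for every initial state in the sector.
\end{theorem}

The proof is in Appendix~\ref{ap:conv}. For $Q=H_p$, the hypothesis on $Q$ follows from Theorem~\ref{th:spec}, and the algorithm reaches the lowest state of each sector. Part (iii) covers structured initial states, such as eigenstates of $H_d$ within a sector or $(\ket0^{\otimes L}\pm\ket1^{\otimes L})/\sqrt2$. The noise may be arbitrarily weak, and no initial overlap with the target is needed.

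To reach the other levels, we choose a reference energy $\omega$ and set
\begin{equation}\label{eq:fold}
Q=(H_p-\omega)^2 .
\end{equation}
Unless $\omega$ is the midpoint of two levels, Theorem~\ref{th:conv} applies, and the limit is the eigenstate of the sector whose energy is closest to $\omega$. Every eigenstate is obtained in this way. The layers keep the form of Eq.~\eqref{eq:fqa}, and $A$ is a sum of $O(L^2)$ Pauli strings. At fixed couplings and $|\omega|\le\|H_p\|$, a time step of order $L^{-3}$ satisfies Eq.~\eqref{eq:step}.

\subsection{Quantum Phase Transition and Magnetic Properties}

By Eq.~\eqref{eq:rate}, the expectation value of any observable $O$ differs from its exact value by at most $2\|O\|\sqrt C e^{-ck/2}$. This applies to the energies used in Finite Size Scaling, to the spin correlations, and to the structure factors. For all but finitely many $g$, a scan over $\kappa$ meets the curve $F_L=0$ at only finitely many points. Moreover, Eq.~\eqref{eq:fold} gives access to the first excited state even when it shares a sector with the ground state.

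\subsection{Limitations of the Algorithm}

\begin{proposition}\label{pr:limits}
(i) At $\kappa=0$, in every sector, the initial states from which FQA converges to a prescribed state form a set of measure zero.

(ii) For any couplings, assume Eq.~\eqref{eq:step} and draw $\ket{\Psi_0}$ from the Haar measure of a sector. The probability that $\ket{\Psi_k}$ has fidelity at least $1-\epsilon$ with a prescribed state is at most $(4/3)^k\epsilon^{d-1}$.
\end{proposition}

Part (i) shows that an exceptional curve is unavoidable. Part (ii) shows that a random start needs at least of order $d\ln(1/\epsilon)$ layers. Thus the logarithmic dependence on $\epsilon$ given by Eq.~\eqref{eq:rate} is optimal for such states, and efficiency in $L$ can only come from structured initial states.

\section{Conclusion}\label{concl}

We have shown that the two standard hypotheses of Lyapunov control hold generically in every symmetry sector of the ANNNI ring of prime length $L\ge13$. The sector method of Ref.~\cite{pexe} therefore converges on these rings with its original driver, feedback law, and step bound. A folded cost extends it to the entire spectrum.

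Three questions remain open. Our proof does not cover $L<13$ or composite $L$, where the roots of unity satisfy additional relations. It does not locate the curve $F_L=0$, so it does not certify a particular numerical pair of couplings. Finally, it gives no polynomial bound in $L$ on the depth needed from structured initial states.

\appendix

\section{Fermionic Labels of the Energy Levels}\label{ap:labels}

Since $L$ is odd, conjugation by $\prod_j\sigma^z_j$ reverses the signs of $I$, $g$, and $H_d$, and it preserves $T$ and $R$. It is therefore enough to treat $I=-1$. In Appendices~\ref{ap:labels}--\ref{ap:mono} the couplings may be complex.

\subsection{The Ising line}

Define the Majorana operators $\alpha_j=(\prod_{l<j}\sigma^x_l)\sigma^z_j$ and $\gamma_j=(\prod_{l<j}\sigma^x_l)\sigma^y_j$. For $I=-1$ we have $\sigma^x_j=i\alpha_j\gamma_j$ and $\sigma^z_j\sigma^z_{j+1}=i\gamma_j\alpha_{j+1}$, with periodic indices. Hence
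\begin{equation}
H_0=-i\sum_j(\gamma_j\alpha_{j+1}+g\,\alpha_j\gamma_j),\qquad V=-\sum_j\gamma_j\alpha_{j+1}\gamma_{j+1}\alpha_{j+2}.
\end{equation}
For $q\in\mathbb Z_L$, let $z_q=\zeta^q$, $\rho_q=2-z_q-z_q^{-1}$, and
\begin{equation}
\varepsilon_0=g-1,\quad w_0=1,\qquad \varepsilon_q=\varepsilon_{-q}=\sqrt{(g-1)^2+g\rho_q},\quad w_q=\frac{\varepsilon_q}{g-z_q}\quad(q\ne0).
\end{equation}
We choose the positive roots for large positive $g$. Since $\varepsilon_q^2=(g-z_q)(g-z_q^{-1})$, we have $w_qw_{-q}=1$. The Bogoliubov transformation \cite{lsm} reads
\begin{equation}\label{eq:modes}
\alpha_j=\frac1{\sqrt L}\sum_qz_q^j(\eta_q^++\eta_q^-),\qquad \gamma_j=\frac{-i}{\sqrt L}\sum_q\frac{z_q^j}{w_q}(\eta_q^+-\eta_q^-).
\end{equation}
It gives $\{\eta_q^s,\eta_{q'}^{s'}\}=\delta_{q,-q'}\delta_{s,-s'}$ and $[H_0,\eta_q^s]=2s\varepsilon_q\eta^s_q$ for $s=\pm$. With $n_q=\eta_q^+\eta_{-q}^-$, we define
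\begin{equation}
\nu_q=n_q-n_{-q},\qquad \tau_q=n_q+n_{-q}-1,\qquad S=\{q:\nu_q=1\}.
\end{equation}
We write $\pm S$ for $S\cup(-S)$ when it denotes a set of momenta.

At $g\to+\infty$ the sum $\sum_qn_q$ counts flipped spins, so $I=(-1)^{\sum_qn_q}$, and this identity persists by continuity. An occupation state with $I=-1$ is thus specified by a \emph{label} $(S,\tau)$. Here $S\cap(-S)=\emptyset$, $\tau_q=0$ on $\pm S$, $\tau_0=(-1)^{|S|}$, and the remaining values $\tau_q=\tau_{-q}=\pm1$ are free. The energy and momentum are
\begin{equation}\label{eq:free}
\mathcal E_\tau(g)=\tau_0\varepsilon_0+2\sum_{q=1}^m\tau_q\varepsilon_q,\qquad K=\sum_{q\in S}q\pmod L .
\end{equation}
A loop of $g$ around $z_q$, $q\neq0$, reverses $\varepsilon_{\pm q}$ alone. It reverses $\tau_{\pm q}$ and preserves $S$, and we call it a \emph{flip}. Flips show that $\varepsilon_0,\dots,\varepsilon_m$ are linearly independent functions. Hence two labels have the same energy function only if they have the same $\tau$. We then say that they belong to one \emph{multiplet}.

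\subsection{Sectors}

The bilinears $\alpha_j\gamma_j$ and $\gamma_j\alpha_{j+1}$ generate all operators on the space $I=-1$. On these generators $T$ acts by shifting $j$, and $R$ acts by $(\alpha_j,\gamma_j)\mapsto(\gamma_{-j},-\alpha_{-j})$, that is, by $\eta_q^s\mapsto-isw_q\eta_{-q}^s$. The eigenspaces of $T$ are therefore the spaces of fixed $K$, and $R$ maps the state $(S,\tau)$ to a multiple of $(-S,\tau)$. In particular, $K=0$ corresponds to $T=1$. Since $R$ fixes $\eta_q^+\eta_{-q}^+$, all states with $S=\emptyset$ have the same reflection eigenvalue. It is $+1$, because one of them becomes the uniform single-flip state at large $g$.

Thus a sector with $K\ne0$ contains the labels of momentum $K$. For $K=0$ we identify $S$ with $-S$, and for $R=-1$ we omit the labels with $S=\emptyset$.

\subsection{The interaction}

The four factors in each term of $V$ anticommute, so their product equals its antisymmetrization. Substituting Eq.~\eqref{eq:modes} expresses $V$ as a sum of antisymmetrized products of four distinct operators $\eta_{l_i}^{s_i}$ with $\sum_il_i=0$. Such a term changes the energy by $2\sum_is_i\varepsilon_{l_i}$, and its coefficient is
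\begin{equation}\label{eq:vertex}
\pm\frac1L\det\big(1,\;z_{l_i},\;f_i,\;z_{l_i}f_i\big)_{i=1}^4,\qquad f_i=\frac{s_i}{z_{l_i}w_{l_i}}=\frac{s_i\varepsilon_{l_i}}{gz_{l_i}-1}.
\end{equation}

If the energy change vanishes identically, the operators form two pairs of the type $\eta_q^+\eta_{\pm q}^-$. A pair has momentum $0$ or $2q$. Momentum conservation then allows only two pairs of zero momentum, or the four operators $\eta^\pm_{q},\eta^\pm_{-q}$, which can be regrouped into such pairs. The term is therefore a function of the occupations, and $V$ is diagonal within each multiplet.

We evaluate the diagonal by Wick's theorem. The contractions $\langle\alpha\gamma\rangle$ depend only on $\tau$ and $g$, whereas
\begin{equation}
\langle\alpha_j\alpha_{j+1}\rangle=\langle\gamma_j\gamma_{j+1}\rangle=-\Gamma_S/L,\qquad \Gamma_S=\sum_{q\in S}(z_q-z_q^{-1}).
\end{equation}
Consequently,
\begin{equation}\label{eq:first}
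\langle V\rangle_{S,\tau}=h_\tau(g)+\Gamma_S^2/L
\end{equation}
for some function $h_\tau$. For prime $L$, the numbers $\zeta,\dots,\zeta^{L-1}$ are rationally independent, so $\Gamma_S^2$ determines $S$ up to its overall sign. Within a sector, the entries \eqref{eq:first} of a multiplet thus differ by nonzero constants.

Now exclude the finitely many $g$ at which some $\varepsilon_q$ vanishes or two multiplets cross on some branch. At any other $g$, and for small $\kappa\neq0$, the levels of the sector are distinct holomorphic functions
\begin{equation}\label{eq:levels}
E_{S,\tau}=\mathcal E_\tau(g)+\kappa\langle V\rangle_{S,\tau}+O(\kappa^2).
\end{equation}
This labeling can be carried along any path of such $g$, provided that $\kappa$ is small enough.

\section{Four-Fermion Resonances}\label{ap:res}

Let $v$ denote any extension of the 2-adic valuation to the algebraic numbers, with $v(2)=1$. In this appendix, $O(2^n)$ denotes a number with $v\ge n$, and a \emph{unit} is a number with $v=0$ for every $v$. We use two facts about cyclotomic integers \cite{washington}.

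(F1) For $q\ne0$, the numbers $1\pm z_q$ are units, because they are algebraic integers whose products over $q$ equal $1$ and $L$.

(F2) If $\sum_{q=1}^mN_q(z_q+z_q^{-1})$, with $N_q\in\mathbb Z$, has $v>0$ for every $v$, then all $N_q$ are even. This holds because $2$ is unramified in the ring of integers $\mathbb Z[\zeta]$, which has the basis $\zeta,\dots,\zeta^{L-1}$.

A \emph{triple} is a set $t=\{q_1,q_2,q_3\}$ of distinct nonzero residues with zero sum. No two of its elements are opposite.

\begin{lemma}\label{lm:res}
For each triple $t$ and each $r\in\{\pm1\}^3$, there are a field $g_*$, at which no $\varepsilon_q$ vanishes, and a choice of branches such that the following statements hold at $g_*$.

(a) The only nondiagonal energy-conserving terms of $V$ are
\begin{equation}\label{eq:terms}
\eta_0^{s}\prod_{i=1}^3\eta_{q_i}^{sr_i}\quad\text{and}\quad\eta_0^{s}\prod_{i=1}^3\eta_{-q_i}^{sr_i},\qquad s=\pm .
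\end{equation}

(b) These four terms have nonzero coefficients.

(c) Different multiplets with equal energies have different slopes $d\mathcal E_\tau/dg$.
\end{lemma}

\begin{proof}
Put $\lambda(g)=g/(g-1)^2$ and $y_q=\varepsilon_q/\varepsilon_0$, so that $y_q^2=1+\lambda\rho_q$. Choose integer representatives with $q_1+q_2+q_3=0$, let $\theta_i=\pi q_i/L$, and define
\begin{equation}
\lambda_*=\prod_{i=1}^3\frac{\cos\theta_i}{\sin^2\theta_i}=8\mu,\qquad\mu=\prod_{i=1}^3\frac{1+z_{q_i}}{\rho_{q_i}}.
\end{equation}
By (F1), $\mu$ is a unit. The two solutions of $\lambda(g)=\lambda_*$ have product $1$ and sum $2+1/\lambda_*$, so their valuations are $\pm3$. Fix one valuation $v_0$ and let $g_*$ be the solution with $v_0(g_*)=3$. At $g_*$, the numbers $y_0^2,\dots,y_m^2$ are distinct units.

Define $Y_1$ by
\begin{equation}\label{eq:Y}
Y_1=2\cot\theta_2\cot\theta_3-1=1+\frac{2\cos\theta_1}{\sin\theta_2\sin\theta_3},
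\end{equation}
and $Y_2,Y_3$ by cyclic permutation. Multiplying the expressions for $Y_i+1$ and $Y_i-1$ gives $Y_i^2=1+\lambda_*\rho_{q_i}$. The identity $\sum_{i<j}\cot\theta_i\cot\theta_j=1$ gives $1+Y_1+Y_2+Y_3=0$. Using flips, we choose the branches with $r_iy_{q_i}=Y_i$. The terms \eqref{eq:terms} then conserve energy.

(a) Consider a term with $\sum_il_i=0$ and $\sum_is_iy_{l_i}=0$ at $g_*$. If two momenta are opposite, so are the other two. The energy condition becomes $Ny_l+N'y_{l'}=0$ with $N,N'\in\{0,\pm2\}$. Since $y_0^2,\dots,y_m^2$ are distinct and nonzero, it then holds identically in $g$, and the term is diagonal.

Suppose that no two momenta are opposite. Squaring the energy condition twice gives
\begin{equation}
\Big(\sum_iy_{l_i}^4-2\sum_{i<j}y_{l_i}^2y_{l_j}^2\Big)^2=64\prod_iy_{l_i}^2 .
\end{equation}
Let $p_1,\dots,p_4$ be the elementary symmetric polynomials of the $\rho_{l_i}$, and let $B=p_1^2-4p_2$. The expression in parentheses is $-8-4\lambda_*p_1+\lambda_*^2B$. The terms of degree at most two in $\lambda_*$ cancel, leaving
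\begin{equation}\label{eq:norm}
\mu(B^2-64p_4)=p_1B+8p_3 .
\end{equation}
Momentum conservation gives
\begin{equation}
p_1=8-\sum_i(z_{l_i}+z_{l_i}^{-1})=8-z_{l_1}^{-1}(1+z_{l_1+l_2})(1+z_{l_1+l_3})(1+z_{l_1+l_4}),
\end{equation}
so $p_1$ is a unit by (F1). Equation~\eqref{eq:norm} now implies $p_1=\mu^{-1}+O(2)$ for every $v$.

The same congruence holds for the momenta $(0,q_1,q_2,q_3)$. We subtract the two and apply (F2). It follows that the nonzero classes $\{l,-l\}$ occurring an odd number of times among the $l_i$ are exactly those of $q_1,q_2,q_3$. The momenta are therefore $0,\pm q_1,\pm q_2,\pm q_3$, and their sum vanishes only if the three signs agree. Finally, two solutions $(s_i)$ that are neither equal nor opposite would make a signed sum of one or two of the $y_{l_i}$ vanish, which is impossible.

(b) We use the valuation $v_0$. Reversing $s$ does not change the determinant in Eq.~\eqref{eq:vertex}, so take $s=+$. The numbers $2\cos\theta_i$ and $2\sin\theta_i$ are units, so Eq.~\eqref{eq:Y} gives $Y_i=1+O(4)$. For each row of the determinant, with $Y=1$ for the zero mode, we have
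\begin{equation}
f=Y\,\frac{g_*-1}{g_*z-1}=1+O(4),\qquad f^2-1=\frac{g_*(z-z^{-1})}{1-g_*z}.
\end{equation}
Dividing by $f+1$ gives $f-1=(g_*/2)[z-z^{-1}+O(2)]$. After subtracting the first two columns from the last two, the determinant becomes
\begin{equation}
(g_*/2)^2\big[\det(1,z,-z^{-1},z^2)+O(2)\big].
\end{equation}
Up to sign, the remaining determinant is the Vandermonde determinant of four distinct $L$th roots of unity. It is a unit by (F1), so the bracket is nonzero.

(c) Equal energies and slopes mean that $\sum_{q=0}^mN_qy_q$ has a double zero at $g_*$, for integers $N_q$ that are not all zero. Some $N_q$ with $q\ge1$ must be nonzero, because $y_0=1$. Since $\lambda'(g_*)=-(g_*+1)/(g_*-1)^3\ne0$, differentiation gives
\begin{equation}
\sum_{q=1}^mN_q\rho_q/y_q=0 .
\end{equation}
After dividing this equation by a power of two, we may assume that one of its coefficients $N_q$ is odd. For every $v$, the relation $y_q^2=1+O(8)$ implies $v(y_q-1)>0$. Hence $v(\sum_{q\ge1}N_q\rho_q)>0$ for every $v$, which contradicts (F2).
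\end{proof}

\section{Monodromy of the Energy Levels}\label{ap:mono}

Let $G$ be the group of permutations of the levels of a sector induced by loops in $(\kappa,g)\in\mathbb C^2$ along which the levels remain distinct. We choose a base point at small $\kappa$, so that $G$ acts on labels through Eq.~\eqref{eq:levels}. It contains the flips.

\subsection{Permutations produced by one resonance}

If $S\cap(-t)=\emptyset$, we define the \emph{move} $t$ by
\begin{equation}
S\longmapsto S'=(S\setminus t)\cup\big(-(t\setminus S)\big).
\end{equation}
It removes the elements of $t$ that are present and inserts the negatives of the others. The move $-t$ undoes it. Given $r$, we join the labels $(S,\tau)$ and $(S',\tau')$ by an edge if $\tau$ and $\tau'$ agree outside $\{0\}\cup\pm t$ and both labels satisfy
\begin{equation}\label{eq:edge}
\tau_{q_i}\in\{0,\;r_i\tau_0\},\qquad i=1,2,3 .
\end{equation}
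These edges are exactly the nonzero matrix elements of the terms \eqref{eq:terms}. Indeed, $\eta_0^s$ takes $\tau_0$ from $-s$ to $s$, and $\eta_q^s$ takes $(\nu_q,\tau_q)$ from $(-1,0)$ to $(0,s)$ and from $(0,-s)$ to $(1,0)$. They annihilate all other states.

Both moves $t$ and $-t$ apply to $S$ only if $S$ is disjoint from $\pm t$. A connected component is therefore a single label, a pair, or a chain with sets $S\cup t$, $S$, $S\cup(-t)$. The two ends of a chain belong to one multiplet.

For $K=0$, reflection sends each nontrivial component to a different one, except for the chain through $S=\emptyset$. To see this, note that reflection reverses the part of $S$ outside $\pm t$. If that part is empty, $K=0$ forces $S$ to be $\emptyset$, $t$, or $-t$. The exceptional chain gives a coupled pair for $R=+1$ and a single label for $R=-1$. Components within a sector are understood with these identifications.

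\begin{lemma}\label{lm:local}
For each $(t,r)$, there is a subgroup $G_{t,r}\subset G$ whose orbits are these components.
\end{lemma}

\begin{proof}
Carry the labels to $g=g_*+\delta$, on the branches of Lemma~\ref{lm:res}, and use a holomorphic occupation basis. Let $\mathcal C$ be the set of labels with a given energy $E_*$ at $g_*$. For small $(\delta,\kappa)$, the corresponding spectral subspace is the graph of a holomorphic map of size $O(\kappa)$ over the span of $\mathcal C$ \cite{kato}. The levels near $E_*$ are thus the eigenvalues of a holomorphic matrix $\operatorname{diag}(\mathcal E_\tau)+\kappa V_{\mathcal C}+O(\kappa^2)$, where $V_{\mathcal C}$ is the block of $V$ on $\mathcal C$. Put $\kappa=u\delta$, subtract $E_*$, and divide by $\delta$. This gives
\begin{equation}
M(\delta,u)=\operatorname{diag}\frac{\mathcal E_\tau(g_*+\delta)-E_*}{\delta}+uV_{\mathcal C}(g_*+\delta)+O(\delta u^2),
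\end{equation}
which is holomorphic for bounded $u$ and small $\delta$, including $\delta=0$.

By Lemma~\ref{lm:res}(c), $M(0,0)$ separates the multiplets. Repeating the reduction on one multiplet gives a scalar plus $u[\operatorname{diag}\langle V\rangle_{S,\tau}+O(u)]$, and the diagonal entries are distinct by Eq.~\eqref{eq:first}. Hence the labeled eigenvalues of $M$ extend holomorphically to $\delta=0$ and are distinct for small $u\ne0$. Take a loop in $u$ along which $M(0,u)$ has simple spectrum for every $\mathcal C$. It induces the same permutation at small $\delta\neq0$. We define $G_{t,r}$ as the group of these permutations. Its orbits correspond to the irreducible factors of $\det[e-M(0,u)]$.

By Lemma~\ref{lm:res}(a), $M(0,u)$ has one block for each component. A nontrivial block has a label of slope $D_0$ coupled to one or two labels of a common slope $D_1\ne D_0$. Its homogenized characteristic polynomial, in the independent coordinates $x=e-\delta D_0$, $x'=e-\delta D_1$, and $\kappa$, is
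\begin{equation}
(x-\kappa V_{00})\prod_i(x'-\kappa V_{ii})-\kappa^2\sum_iV_{0i}V_{i0}\prod_{j\ne i}(x'-\kappa V_{jj}).
\end{equation}
Here $i,j$ run over the labels of slope $D_1$. The $V_{ii}$ are distinct by Eq.~\eqref{eq:first}, and $V_{0i}V_{i0}\ne0$ by Lemma~\ref{lm:res}(b). The polynomial therefore has degree one in $x$ with coprime coefficients, so it is irreducible.
\end{proof}

\subsection{Double transitivity}

\begin{lemma}\label{lm:reduce}
If $|S|\ge3$, some move removes at least two elements of $S$, and hence lowers $|S|$ by one or three.
\end{lemma}

\begin{proof}
For distinct $s,s'\in S$, the move $\{s,s',-s-s'\}$ is available unless $s+s'\in S$ or the two elements have ratio $-2$. Suppose that every pair is obstructed, and let $n=|S|$.

To each pair with $s''=s+s'\in S$, assign the two pairs $\{s,s''\}$ and $\{s',s''\}$. No pair $\{x,x'\}$ is assigned twice, because at most one of $x-x'$ and $x'-x$ lies in $S$. At most half of all pairs therefore have their sum in $S$, and at least $n(n-1)/4$ have ratio $-2$.

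There are at most $n$ pairs of ratio $-2$, so $n\le5$. The order of $-2$ modulo $L$ exceeds five, since $(-2)^j-1=-3,3,-9,15,-33$ for $j=1,\dots,5$. These pairs thus form no cycle and number at most $n-1$. It follows that $S$ is a multiple of $\{1,-2,4\}$ or of $\{1,-2,4,-8\}$, and we rescale it to one of these sets. The pair $\{1,4\}$ requires $5\in S$. This forces $L=13$ and $S=\{1,11,4,5\}$, but then $\{1,5\}$ is not obstructed.
\end{proof}

\begin{lemma}\label{lm:two}
In every sector, $G$ is doubly transitive.
\end{lemma}

\begin{proof}
The moves are invariant under rescaling of $\mathbb Z_L$, so we may take $K=1$ whenever $K\ne0$. Let
\begin{equation}
S_0=\emptyset\quad(K=0,\ R=+1),\qquad S_0=\{1\}\quad(K=1),\qquad S_0=\{1,2,-3\}\quad(K=0,\ R=-1).
\end{equation}
Fix a label $a$ with set $S_0$. A flip moves $a$, so it suffices to prove that the stabilizer of $a$ is transitive on the labels $b\ne a$.

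A move $t$ on the set $S$ of $b$ can be realized by this stabilizer in either of two cases.
\begin{enumerate}
\item It removes an element $q_i\notin\pm S_0$. Then $b$ imposes no condition on $r_i$, and we choose $r_i$ so that $a$ violates Eq.~\eqref{eq:edge}.
\item Two elements of $t$ lie in $\pm S_0$, which is possible only for $R=-1$. Then either $S_0$ meets both $t$ and $-t$, or $t$ equals $S_0$ or $-S_0$. In both situations $a$ is a component by itself.
\end{enumerate}
Every move that removes at least two elements falls under one of these cases.

\emph{Step 1: bringing $S$ to $S_0$.} For $K=0$ and $R=+1$, Lemma~\ref{lm:reduce} leads to $\emptyset$, since no admissible set of size one or two has zero sum.

For $K=1$, it leads to $|S|\le2$. A set of size two can be moved directly to $\{1\}$, unless it is $\{-1,2\}$. In that case we use
\begin{equation}
\{-1,2\}\to\{-1,5,-3\}\to\{4,-3\}\to\{1\}.
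\end{equation}

For $R=-1$, we reduce while $|S|\ge4$. We never reach $\emptyset$, and we end at a triple $S$. If all its elements lie in $\pm S_0$, it equals $S_0$ or $-S_0$. If at most one does, we choose the overall sign so that $S\cap(-S_0)=\emptyset$. The move $S_0$ followed by the move $S$ then gives $-S_0$. If exactly two do, then up to sign $S$ starts one of the sequences
\begin{equation}
\begin{aligned}
\{2,3,-5\}&\to\{2,3,-1,-4\}\to\{5,-1,-4\},\\
\{1,3,-4\}&\to\{1,3,2,-6\}\to\{1,5,-6\},
\end{aligned}
\end{equation}
which lead to the preceding case. Each of these moves is covered by case 1 or case 2.

\emph{Step 2: changing $\tau$.} Now let $b\ne a$ have the set $S_0$. Call $j\in\{1,\dots,m\}$ free if $j\notin\pm S_0$, and let $W\ne\emptyset$ be the set of free $j$ at which $a$ and $b$ have different $\tau_j$. Consider the triples $t_j=\{1,j,-j-1\}$, with $2\le j<m$ in the first two sectors and $4\le j<m$ in the third. Let $W_j$ be the set of free indices in $\pm t_j$. Consecutive sets $W_j$ overlap, and together they cover all free indices.

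Suppose that $W$ meets $W_j$. The signs $r$ needed to apply the move $t_j$ to $b$ then make $a$ violate Eq.~\eqref{eq:edge}, so $a$ stays fixed. We undo the move with new signs, chosen so that $a$ violates Eq.~\eqref{eq:edge} on all of $W_j$. This again fixes $a$, and it replaces $W$ by $W\cup W_j$. By repetition, every $b$ is carried to the one label for which $W$ contains all free indices.
\end{proof}

\subsection{Proof of Theorem~\ref{th:spec}}

Consider the vectors $(c_a)$ with $\sum_ac_a=0$ for which $\sum_ac_aE_a$ vanishes identically near the base point. By analytic continuation they form a $G$-invariant subspace. For a doubly transitive group, the representation on all vectors of zero sum is irreducible \cite{serre}. Our subspace is proper, because $E_a\not\equiv E_b$, so it is zero. Hence no two gaps coincide identically. The product of the differences of gaps, over all ordered pairs of distinct index pairs, is symmetric in the levels. It is therefore a nonzero polynomial in $(\kappa,g)$, and (i) holds wherever it does not vanish.

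For (ii), let $\Pi_a=\prod_{c\ne a}(H_p-E_c)$ on the sector, and let $X_{ab}=\operatorname{Tr}(\Pi_aH_d\Pi_bH_d)$. At real couplings with simple spectrum, $X_{ab}$ is a nonzero multiple of $|\bra aH_d\ket b|^2$. By Lemma~\ref{lm:two}, if one $X_{ab}$ with $a\ne b$ vanished identically, all of them would. Then $H_d$ would commute with $H_p$ on the sector for all couplings, and the levels at $\kappa=0$ would be affine in $g$. This contradicts Eq.~\eqref{eq:free} for the labels with set $S_0$. Thus $\prod_{a\ne b}X_{ab}$, which is also symmetric in the levels, is a nonzero polynomial in $(\kappa,g)$.

Both polynomials are real at real couplings. We take $F_L$ to be their product over all sectors. \qed

\section{Convergence of FQA Within a Sector}\label{ap:conv}

As in continuous time \cite{grivopoulos,wang}, we identify the limit set and then linearize. An additional estimate is needed here, because $A_k$ is measured before $U=e^{-iH_p\Delta t}$ acts, so the cost need not decrease at every layer. We write $J_k=\bra{\Psi_k}Q\ket{\Psi_k}$ and $\vartheta_k=-A_k\Delta t$, and we regard Eq.~\eqref{eq:fqa} as a smooth map $\Phi$ of the projective space $\mathbb{CP}^{d-1}$.

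\subsection{Convergence to an eigenstate}

Let $\mathcal DO=U^\dagger OU-O$, so that $\|\mathcal DO\|\le\|O\|/8$ by Eq.~\eqref{eq:step}. Define $x_k^{(n)}=\bra{\Psi_k}\mathcal D^nA\ket{\Psi_k}$, with $x_k^{(0)}=A_k$. Taylor expansion in $\vartheta_k$ and Eq.~\eqref{eq:step} give
\begin{align}
\big|J_{k+1}-J_k+\Delta t\,A_k(A_k+x_k^{(1)})\big|&\le\tfrac18\Delta t\,A_k^2,\label{eq:J}\\
x_{k+1}^{(n)}-x_k^{(n)}=x_k^{(n+1)}+e_k^{(n)},\qquad|e_k^{(n)}|&\le\tfrac14\,8^{-n}|A_k|.\label{eq:rec}
\end{align}
Truncate the sequences $x^{(n)}$ to $0\le k<N$ and extend them by zero. After two boundary terms are absorbed into $e^{(n)}$, the recurrence \eqref{eq:rec} holds for all $k\in\mathbb Z$, with
\begin{equation}
\|e^{(n)}\|_2\le8^{-n}\Lambda,\qquad\Lambda=\tfrac14\|x^{(0)}\|_2+2\|A\|.
\end{equation}
Its Fourier transform is $\xi\hat x^{(n)}=\hat x^{(n+1)}+\hat e^{(n)}$, where $\xi=e^{i\phi}-1$. Where $|\xi|\le1/4$, we use $\hat x^{(1)}=\xi\hat x^{(0)}-\hat e^{(0)}$. Elsewhere, iteration gives $\hat x^{(1)}=\sum_{n\ge1}\xi^{-n}\hat e^{(n)}$, which has norm at most $\Lambda$. Therefore
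\begin{equation}
\|x^{(1)}\|_2\le\tfrac14\|x^{(0)}\|_2+2\Lambda=\tfrac34\|x^{(0)}\|_2+4\|A\|.
\end{equation}
Summing Eq.~\eqref{eq:J} and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}
2\|Q\|\ge J_0-J_N\ge\Delta t\left(\tfrac18\|x^{(0)}\|_2^2-4\|A\|\,\|x^{(0)}\|_2\right).
\end{equation}
Both norms are thus bounded uniformly in $N$. Hence $A_k\to0$, and $J_k$ converges by Eq.~\eqref{eq:J}.

Let $\ket\psi=\sum_ac_a\ket a$ be a limit point. Since $\vartheta_k\to0$, each $U^j\ket\psi$ with $j\ge0$ is also a limit point, so
\begin{equation}
\sum_{a\ne b}\bar c_ac_b\bra aA\ket b\,e^{ij(E_a-E_b)\Delta t}=0,\qquad j=0,1,2,\dots
\end{equation}
The numbers $e^{i(E_a-E_b)\Delta t}$ are distinct by Theorem~\ref{th:spec}(i) and Eq.~\eqref{eq:step}, so every coefficient vanishes. Moreover, $\bra aA\ket b=i(Q_b-Q_a)\bra aH_d\ket b\ne0$, where $Q_a$ denotes the eigenvalue of $Q$ on $\ket a$. Thus $\ket\psi$ is an eigenstate. It is unique, because $J_k$ converges and the $Q_a$ are distinct. This proves Theorem~\ref{th:conv}(i).

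\subsection{Stability of the eigenstates}

The map $\Phi$ follows the isometric flow generated by $U^\dagger H_dU$ for the state-dependent time $-\Delta t\langle A\rangle$, and then applies $U$. Its differential is an isometry times a rank-one perturbation of the identity, with determinant
\begin{equation}\label{eq:jac}
1-\Delta t\,\langle i[U^\dagger H_dU,A]\rangle\ge\tfrac34 .
\end{equation}
Since $\mathbb{CP}^{d-1}$ is compact and simply connected, $\Phi$ is a diffeomorphism.

Near $\ket a$, write the state as $\ket a+\sum_{b\ne a}c_b\ket b$, and choose phases so that $\chi_b=\bra bH_d\ket a>0$. With $\phi_b=(E_b-E_a)\Delta t$, the linearization is
\begin{equation}
c_b\mapsto e^{-i\phi_b}c_b-i\vartheta\chi_b,\qquad\vartheta=2w\Delta t\sum_b\chi_b(Q_b-Q_a)\operatorname{Im}c_b ,
\end{equation}
at $w=1$. We let $w$ range over $(0,1]$. The characteristic polynomial of this real linear map is
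\begin{equation}\label{eq:char}
\prod_{b,\pm}(z-e^{\pm i\phi_b})\left[1+w\sum_{b,\pm}\frac{s_b}{z-e^{\pm i\phi_b}}\right],\qquad s_b=\Delta t\,\chi_b^2(Q_b-Q_a).
\end{equation}
The poles of the bracket are distinct and have nonzero residues, so none of them is a root. Also $|\phi_b|\le1/8$, and $\sum_b|s_b|\le\Delta t\|H_d\|\|A\|\le1/8$ by the Cauchy--Schwarz inequality.

Suppose that a root has $|z|=1$. Multiply the bracket by $z$ and take the real part, using $\operatorname{Re}[z/(z-e^{i\phi})]=1/2$. This gives $\operatorname{Re}z=-w\sum_bs_b$, so $|\operatorname{Re}z|\le1/8$. Then $|z-e^{\pm i\phi_b}|>1/2$, and the sum in Eq.~\eqref{eq:char} has modulus below $1/2$, a contradiction.

No root therefore meets the unit circle for $0<w\le1$. For small $w$, the roots are $e^{\pm i\phi_b}-ws_b+O(w^2)$, and they lie outside the circle exactly when $Q_b<Q_a$. At $w=1$, the state $\ket{a_*}$ is consequently an exponentially attracting fixed point, and every other eigenstate is hyperbolic with an expanding direction. By the stable manifold theorem \cite{shub}, an orbit converging to one of the latter eventually lies in a local manifold of positive codimension. The preimages of these manifolds under all iterates of $\Phi$ form a set of measure zero. Together with part (i), this proves Theorem~\ref{th:conv}(ii).

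\subsection{Arbitrary initial states}

The map from the added noise to $(\beta_1,\dots,\beta_{d^2})$ is triangular with unit Jacobian, so these parameters have a joint density. The state $\Psi_{d^2}$ depends analytically on them. It suffices to find one parameter value at which its differential is surjective. The map is then a submersion almost everywhere, and $\Psi_{d^2}$ avoids the null set of part (ii) with probability one.

The first two layers can produce a state $\ket\psi$ with at least three nonzero components in the energy basis. If $\ket{\Psi_0}$ is an eigenstate, one small pulse suffices by Theorem~\ref{th:spec}(ii). If it has two components and $\ket c$ is a third eigenstate, then $\bra cH_dU^j\ket{\Psi_0}$ cannot vanish for both $j=1$ and $j=2$. A small pulse in the corresponding layer again suffices.

Set the remaining $d^2-2\ge d(d-1)+1$ parameters to zero. Up to a common unitary, the derivatives with respect to them are $-iU^{-j}H_dU^j\ket\psi$. By Theorem~\ref{th:spec} and the Vandermonde determinant, the real span of the matrices $U^{-j}H_dU^j$ contains every Hermitian matrix $O$ with zero diagonal. If the differential were not surjective, there would be a nonzero $\ket\varphi\perp\ket\psi$ with $\operatorname{Re}\bra\varphi O\ket\psi=0$ for all such $O$. The rank-two matrix $\ket\psi\!\bra\varphi+\ket\varphi\!\bra\psi$ would then be diagonal. Its range contains $\ket\psi$, which has at least three nonzero components, a contradiction. This proves Theorem~\ref{th:conv}(iii). \qed

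\subsection{Proof of Proposition~\ref{pr:limits}}

For (i), let $\tilde\alpha_q=\eta_q^++\eta_q^-$ and $\tilde\gamma_q=-i(\eta_q^+-\eta_q^-)/w_q$ be the Fourier components in Eq.~\eqref{eq:modes}. They do not depend on $g$, and neither does
\begin{equation}
\nu_q=\tfrac12(\tilde\alpha_q\tilde\alpha_{-q}+\tilde\gamma_q\tilde\gamma_{-q})-1 .
\end{equation}
The operator $|S|=\sum_{q=1}^m\nu_q^2$ thus commutes with $H_0$ for all $g$, and hence with $H_d$. It preserves each sector and takes at least two values in it, as the moves $t_j$ of Lemma~\ref{lm:two} show. At $\kappa=0$, the algorithm conserves its expectation value, and each level set of this expectation value has measure zero.

For (ii), the states with fidelity at least $1-\epsilon$ to a given state have Haar measure $\epsilon^{d-1}$. By Eq.~\eqref{eq:jac}, their preimage under $\Phi^k$ has measure at most $(4/3)^k\epsilon^{d-1}$. \qed

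\begin{thebibliography}{99}
\bibitem{magann} A. B. Magann, K. M. Rudinger, M. D. Grace, and M. Sarovar, Phys. Rev. Lett. \textbf{129}, 250502 (2022); Phys. Rev. A \textbf{106}, 062414 (2022).
\bibitem{larsen} J. B. Larsen, M. D. Grace, A. D. Baczewski, and A. B. Magann, Feedback-based quantum algorithms for ground state preparation, arXiv:2303.02917.
\bibitem{pexe} G. E. L. Pexe, L. A. M. Rattighieri, A. L. Malvezzi, and F. F. Fanchini, Using a feedback-based quantum algorithm to analyze the critical properties of the ANNNI model without classical optimization, arXiv:2406.17937.
\bibitem{grivopoulos} S. Grivopoulos and B. Bamieh, Lyapunov-based control of quantum systems, in \emph{Proceedings of the 42nd IEEE Conference on Decision and Control} (2003).
\bibitem{wang} X. Wang and S. G. Schirmer, Analysis of Lyapunov method for control of quantum states, arXiv:0901.4515; Analysis of effectiveness of Lyapunov control for non-generic quantum states, arXiv:0901.4522.
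\bibitem{discrete} S. Abdul Rahman, \"O. Karabacak, and R. Wisniewski, Feedback-based quantum strategies for constrained combinatorial optimization problems, arXiv:2502.14369.
\bibitem{malla} R. K. Malla, H. Sukeno, H. Yu, T.-C. Wei, A. Weichselbaum, and R. M. Konik, Feedback-based quantum algorithm inspired by counterdiabatic driving, arXiv:2401.15303.
\bibitem{rescaling} L. A. M. Rattighieri \emph{et al.}, Accelerating feedback-based quantum algorithms through time rescaling, arXiv:2504.01256.
\bibitem{ite} T. N. Van Long, L. N. Tran, and L. B. Ho, Imaginary-time-enhanced feedback-based quantum algorithms for universal ground-state preparation, arXiv:2512.13044.
\bibitem{cite} J. C. Bellizotti Souza and M. C. de Oliveira, Environment-assisted imaginary time evolution in feedback-based quantum algorithms, arXiv:2611.24783.
\bibitem{fqae} S. Abdul Rahman, \"O. Karabacak, and R. Wisniewski, Feedback-based quantum algorithm for excited states calculation, arXiv:2404.04620.
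\bibitem{zunger} L.-W. Wang and A. Zunger, J. Chem. Phys. \textbf{100}, 2394 (1994).
\bibitem{tazi} L. Cadi Tazi and A. J. W. Thom, Folded spectrum VQE: a quantum computing method for the calculation of molecular excited states, arXiv:2305.04783.
\bibitem{bender} C. M. Bender and T. T. Wu, Phys. Rev. \textbf{184}, 1231 (1969).
\bibitem{lsm} E. Lieb, T. Schultz, and D. Mattis, Ann. Phys. (N.Y.) \textbf{16}, 407 (1961); P. Pfeuty, Ann. Phys. (N.Y.) \textbf{57}, 79 (1970).
\bibitem{keating} J. P. Keating, N. Linden, and H. J. Wells, Spectra and eigenstates of spin chain Hamiltonians, Commun. Math. Phys. \textbf{338}, 81 (2015).
\bibitem{bellwood} O. R. Bellwood and W. J. Munro, Algebraic structure of finite-size Bethe solutions in the Heisenberg chain, arXiv:2605.05589.
\bibitem{washington} L. C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed. (Springer, 1997), Chaps. 1 and 2.
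\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, 1976), Chap. II.
\bibitem{serre} J.-P. Serre, \emph{Linear Representations of Finite Groups} (Springer, 1977), Sec. 2.3.
\bibitem{shub} M. Shub, \emph{Global Stability of Dynamical Systems} (Springer, 1987), Chap. 5.
\end{thebibliography}

\end{document}
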